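\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\ \hfill\mbox{$\Box$}\vspace{\baselineskip}}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}

\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Counting the triangulations\\ of the cyclic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every fixed $d\ge 4$ the cyclic $d$-polytope with $n$
vertices has $2^{\Theta(n^{\lfloor d/2\rfloor})}$ triangulations.
In odd dimensions this closes a gap of a factor $n$ in the exponent, and
shows that the lower bound coming from Kalai's squeezed balls has the right
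order. In dimension three the number is $(n!)^2$, up to a factor exponential
in $n$. The upper bounds come from recording a triangulation by the faces at
which it fails to be shallow, and counting the possible records.
As consequences we get the order of the logarithm of the number of polyhedral
subdivisions, and a bound on the number of flips in any one triangulation.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
How many triangulations does the cyclic polytope $C(n,d)$ have?
Call this number $T(n,d)$. For $d=2$ it is a Catalan number.
In general the triangulations are the elements of the higher Stasheff--Tamari
orders \cite{ER,KV,Rambau}. In even dimensions they index tilting modules over
higher Auslander algebras \cite{OT}, and in odd dimensions they index classes
of maximal green sequences \cite{Williams}. Small cases have been counted by
computer \cite{JK}, and the enumeration problem is discussed in \cite{DRS,RR}.
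To our knowledge, even the order of $\log T(n,d)$ has remained open for odd
$d$ above three.

Fix $d$ and put $m=\lfloor d/2\rfloor$.
Kalai's squeezed balls \cite{Kalai} yield $2^{\Omega(n^m)}$ triangulations
(see \cite{DRS}). When $d$ is even, a triangulation has $O(n^m)$ facets and is
shellable \cite{Rambau}, and a matching upper bound follows from the work of
Benedetti and Ziegler \cite{BZ}. When $d$ is odd, the number of facets can be
of order $n^{m+1}$, and the best upper bound we know of for $d\ge5$ is Dey's
$2^{O(n^{m+1})}$ \cite{Dey}. There was reason to take the larger exponent
seriously. For triangulated $(2m+1)$-spheres, Nevo, Santos and Wilson
\cite{NSW} raised Kalai's bound to $2^{\Omega(n^{m+1})}$.

More is known in dimension three. Padrol, Philippe and Santos \cite{PPS}
constructed $(n!)^{1-o(1)}$ regular triangulations.
Froese and Renken identified the triangulations with persistent graphs
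\cite{FR1}, and then counted a larger class of graphs \cite{FR2}.
Their two theorems together give $T(n+2,3)\le(2n)!$.

Here we prove that
$$\log T(n,d)=\Theta(n^{\lfloor d/2\rfloor})\quad\mbox{for every fixed $d\ge4$,}
\qquad\mbox{and}\qquad
\log T(n,3)=2n\log n+O(n).$$
The new parts are the upper bound for odd $d\ge5$ and the lower bound for
$d=3$. We do not determine the leading constant for $d\ge4$.

Our approach has a parallel in Bayer's study of ordinary polytopes \cite{Bayer-ord},
a class that contains the cyclic polytopes. She shells the facets in colex
order, reads the minimal new face of each facet from its alternate vertices,
and passes to a shallow triangulation, where such faces account for the whole
$h$-vector. We too replace a complex by a list of small faces picked out by
alternation. For a triangulation of an odd-dimensional cyclic polytope, the
list consists of the faces at which the triangulation is not shallow.
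Instead of counting the entries of one list, we count the possible lists.
A list can have on the order of $n^{m+1}$ entries. But alternation forces its
complement to be a union of boxes of a special shape, and there turn out to be
few such unions.

After the definitions, Section~2 uses the colex order to rederive Kalai's
lower bound. Section~3 passes from triangulations to unions of boxes.
Section~4 counts these unions, and contains the main theorem.
Dimension three is treated in Section~5, and Section~6 draws consequences for
subdivisions and flips.

\subsection{Definitions}
Our general references are \cite{Ziegler} for polytopes and \cite{DRS} for
triangulations. Logarithms are to the base 2. We write
$[a,b]=\{a,a+1,\ldots,b\}$ and $[n]=[1,n]$. A {\em run} of a set of integers
is a maximal interval contained in it. The set is {\em paired} if all its runs
have even size.

\begin{definition}{\em
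For $n>d\ge2$, the {\em cyclic polytope} $C(n,d)$ is the convex hull of the
points $(t,t^2,\ldots,t^d)$, $t\in[n]$. A {\em triangulation} of $C(n,d)$ is a
geometric simplicial complex whose vertices are among these points and whose
union is $C(n,d)$.
}\end{definition}
We name each point by its parameter $t$, and each simplex by its set of
vertices. By Gale's evenness condition, a $d$-subset of $[n]$ is a facet of
$C(n,d)$ exactly when each of its runs that contains neither 1 nor $n$ has
even size.

\begin{definition}{\em
A {\em circuit} of $C(n,d)$ is a set $Z=\{z_1<z_2<\cdots<z_{d+2}\}\subseteq[n]$.
Its two {\em halves} are $O(Z)=\{z_1,z_3,\ldots\}$ and $E(Z)=\{z_2,z_4,\ldots\}$.
}\end{definition}
Thus $E(Z)$ has $m+1$ elements, while $O(Z)$ has $m+1$ elements if $d=2m$, and
$m+2$ elements if $d=2m+1$.

\begin{theorem}[see \cite{DRS}]\label{circuits}
Let $Z$ be a circuit of $C(n,d)$, with halves $Z'$ and $Z''$ in either order.
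\begin{enumerate}
\item The convex hulls of $Z'$ and $Z''$ intersect.
\item If a triangulation contains all the simplices $Z\setminus\{z\}$ with
$z\in Z'$, then replacing them by the simplices $Z\setminus\{z\}$ with
$z\in Z''$ gives another triangulation.
\end{enumerate}
\end{theorem}
The operation in part 2 is a {\em flip}, and the simplices it removes form its
{\em support}.

\begin{definition}[\cite{Bayer-weakly}]{\em
A face $\sigma$ of a triangulation of a polytope $P$ is {\em shallow} if some
face of $P$ of dimension at most $2\dim\sigma$ contains it.
}\end{definition}

\section{Shelling the paired sets}
The lower bound in this section is Kalai's \cite{Kalai}, and the partial order
behind it goes back to Billera and Lee \cite{BL}. We include a short proof,
which uses the colex order, as in \cite{Bayer-ord}.

Fix $m\ge1$ and $n\ge2m+2$. Let $\cF$ be the family of paired
$(2m+2)$-subsets of $[n]$. Write each as an increasing sequence, and order
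$\cF$ coordinatewise. The colex order is a linear extension of this order.

Call a $(2m+1)$-set $R\subseteq[n]$ a {\em ridge} if it has exactly one run of
odd size, say $[\alpha,\beta]$. Put $R^-=R\cup\{\alpha-1\}$ if $\alpha>1$, and
$R^+=R\cup\{\beta+1\}$ if $\beta<n$. These sets belong to $\cF$, and $R^-<R^+$
when both exist. Conversely, if $F\in\cF$ and $f\in F$, then
$R=F\setminus\{f\}$ is a ridge. The odd run lies just to the left of $f$ when
$f\in E(F)$, and just to the right when $f\in O(F)$. So
\begin{equation}\label{sides}
F=R^+\ \mbox{ if $f\in E(F)$,}\qquad F=R^-\ \mbox{ if $f\in O(F)$.}
\end{equation}
For an order ideal $I$ of $\cF$, let $\cS(I)$ be the set of ridges $R$ such
that $R^-$ is undefined or in $I$, and $R^+$ is undefined or not in $I$.

\begin{theorem}\label{ideals}
For every order ideal $I$ of $\cF$,
\begin{enumerate}
\item $\cS(I)$ is the set of facets of a triangulation of $C(n,2m)$;
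\item $I\cup\{R\cup\{n+1\}:R\in\cS(I)\}$ is the set of facets of a
triangulation of $C(n+1,2m+1)$.
\end{enumerate}
In both cases different ideals give different triangulations.
\end{theorem}
\begin{proof}
The set $\cS(\emptyset)$ consists of the unions of $\{1\}$ with a paired
$2m$-subset of $[2,n]$. By Gale's condition, the complex in part 1 then joins
the vertex 1 to the facets of $C(n,2m)$ that miss it. The complex in part 2
joins the vertex $n+1$ to the facets of $C(n+1,2m+1)$ that miss it.
Both are triangulations.

Now add the elements of a given ideal one at a time, in colex order. At each
step we pass from an ideal $I$ to an ideal $I'=I\cup\{F\}$. Only the ridges
$R=F\setminus\{f\}$ are affected, and we apply (\ref{sides}).

\noindent{\em Case 1.} If $f\in E(F)$, then $R^+=F$, and $R^-$ is undefined or
in $I$. So $R\in\cS(I)\setminus\cS(I')$.

\noindent{\em Case 2.} If $f\in O(F)$, then $R^-=F$, and $R^+$ is undefined or
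outside $I'$. So $R\in\cS(I')\setminus\cS(I)$.

Hence the step is a flip, on the circuit $F$ in part 1 and on the circuit
$F\cup\{n+1\}$ in part 2.

The triangulation in part 2 visibly determines $I$. For part 1, suppose
$I\ne J$, and let $F$ be maximal in their symmetric difference, say
$F\in I\setminus J$. Choose a ridge $R$ with $R^-=F$. If $R^+$ exists, it is not
in $J$, and so by maximality it is not in $I$.
Thus $R\in\cS(I)\setminus\cS(J)$.
\end{proof}

\begin{corollary}\label{lower}
For $d\ge2$, $m=\lfloor d/2\rfloor$ and $n\ge d+2$,
$$\log T(n,d)\ge\frac{1}{(m+1)n}\binom{n-m-2}{m+1}.$$
\end{corollary}
\begin{proof}
Apply Theorem~\ref{ideals} to the ground set $[n]$ if $d$ is even, and to
$[n-1]$ if $d$ is odd. In either case $|\cF|\ge\binom{n-m-2}{m+1}$.
The sum of the elements of $O(F)$ takes at most $(m+1)n$ values, and the sets
$F$ with a given sum form an antichain. Different subsets of an antichain
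generate different ideals.
\end{proof}

{\bf Example.}
Table~\ref{hexagon} shows all of $\cF$ being added in colex order, for $m=1$
and $n=6$. We start from the triangulation of the hexagon with diagonals
13, 14, 15. Each step removes the face $O(F)$, and the minimal new face is
$E(F)$.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$F$ & $O(F)$ & $E(F)$ & diagonals & $F$ & $O(F)$ & $E(F)$ & diagonals\\
\hline
1234 & 13 & 24 & 14, 15, 24 & 1256 & 15 & 26 & 25, 26, 35\\
1245 & 14 & 25 & 15, 24, 25 & 2356 & 25 & 36 & 26, 35, 36\\
2345 & 24 & 35 & 15, 25, 35 & 3456 & 35 & 46 & 26, 36, 46\\
\hline
\end{tabular}
\end{center}
\caption{Flips of $C(6,2)$ in colex order}\label{hexagon}
\end{table}

\section{Recording a triangulation}
Let $\cT$ be an arbitrary triangulation of $C(n,d)$, and let
$m=\lfloor d/2\rfloor$. Every set of at most $m$ vertices is a face of the
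polytope, and every face of $\cT$ of dimension at least $d/2$ is shallow.
So if $d=2m$, all faces of $\cT$ are shallow. If $d=2m+1$, the faces that are
not shallow are the interior $m$-faces. Since all triangulations have the same
boundary, listing these amounts to giving the set
$$M(\cT)=\{B\subseteq[n]:\mbox{$|B|=m+1$ and $B$ is not a face of $\cT$}\}.$$
We use this set in both parities, and write its elements as increasing
sequences.

\begin{lemma}\label{nonface}
A nonempty set $S\subseteq[n]$ fails to be a face of $\cT$ if and only if it
contains one half of a circuit whose other half is a face of $\cT$.
\end{lemma}
\begin{proof}
By part 1 of Theorem~\ref{circuits}, the two halves of a circuit cannot both be
faces. This gives one direction.

Suppose $S$ is not a face. Its barycenter lies in the relative interior of a
face $S'\ne S$. Subtracting the two convex combinations gives a nonzero vector
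$(\lambda_t)$, positive only on $S$ and negative only on $S'$, such that
$\sum_t\lambda_tq(t)=0$ for every polynomial $q$ of degree at most $d$.
If the nonzero $\lambda_t$ changed sign at most $d$ times, some such $q$ would
agree with them in sign, which is impossible. So there are $d+2$ points at
which the signs alternate. They form a circuit with one half in $S$ and the
other in $S'$.
\end{proof}

\begin{definition}{\em
For integers $0\le a_0<a_1<\cdots<a_{m+1}\le n+1$, the {\em $m$-box}
$B(a_0,\ldots,a_{m+1})$ is the set of integer sequences $(b_0,\ldots,b_m)$ with
$$a_0<b_0<a_1<b_1<\cdots<a_m<b_m<a_{m+1}.$$
Let $U_m(n)$ be the number of sets that are unions of such boxes, the empty
union included.
}\end{definition}
What makes these boxes special is that each side ends where the next one
begins. Clearly $U_m(n)$ is nondecreasing in $n$.

\begin{proposition}\label{record}
The set $M(\cT)$ determines $\cT$, and it is a union of $m$-boxes.
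Hence $T(n,d)\le U_m(n)$.
\end{proposition}
\begin{proof}
One half of every circuit has $m+1$ elements. So by Lemma~\ref{nonface}, $S$ is
a nonface exactly when it contains an element of $M(\cT)$, or contains one half
of a circuit whose other half is an $(m+1)$-set outside $M(\cT)$.
This condition refers only to $M(\cT)$.

No half has fewer than $m+1$ elements. So an $(m+1)$-set is in $M(\cT)$ exactly
when it is itself one half of a circuit whose other half is a face $A$.
If $d=2m+1$, this says that $M(\cT)$ is the union of the boxes $B(A)$, over the
faces $A$ with $m+2$ vertices. If $d=2m$, it is the union of the boxes
$B(\{0\}\cup A)$ and $B(A\cup\{n+1\})$, over the faces $A$ with $m+1$ vertices.
\end{proof}

That the $m$-faces determine the triangulation is due to Dey \cite{Dey}.
The sets of $m$-faces that occur for cyclic polytopes are characterized in
\cite{OT} for even $d$, and in \cite{Williams} for odd $d$.
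We need nothing beyond the shape of the boxes.

\vspace{\baselineskip}

{\bf Example.}
The tetrahedra 1234, 1246, 2346 and 1456 triangulate $C(6,3)$. The only face
that is not shallow is the edge 24. The missing edges are 25 and 35, and they
form the box $B(1,4,6)$ of the triangle 146.

\section{Counting unions of boxes}
There are on the order of $n^{m+2}$ boxes, in a ground set of size about
$n^{m+1}$. We show that for $m\ge2$ a union of boxes can nevertheless be
described with $O(n^m)$ bits. The work lies in the case $m=2$.

A {\em staircase} is a subset of a product of two intervals that is closed
under moving each coordinate in a prescribed direction. Once the directions are
fixed, an $s\times r$ rectangle has $\binom{s+r}{r}$ staircases, one for each
monotone lattice path.

\begin{theorem}\label{triples}
For all $n$, $\log U_2(n)\le 28n^2$.
\end{theorem}
\begin{proof}
We may assume $n\ge3$. Let $N$ be the power of 2 with $n\le N<2n$. It suffices
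to show that $\log U_2(N)\le7N^2$. Let $X$ be the union of a family of boxes
$B(a,b,c,e)$ of triples in $[N]$. A {\em dyadic interval} is an interval
$[\ell t+1,\ell(t+1)]\subseteq[N]$, where $t$ is an integer and $\ell\ge2$ is a
power of 2. We write $P^-$ and $P^+$ for the lower and upper halves of a dyadic
interval $P$.

{\bf Sorting the triples.}
Given $i<j<k$, let $P$ be the smallest dyadic interval containing $i$ and $k$.
Then $i\in P^-$ and $k\in P^+$. Call $(i,j,k)$ a {\em right triple} of $P$ if
$j\in P^+$, and a {\em left triple} of $P$ otherwise.
Fix $P$, and put $s=|P^-|=|P^+|$. We claim that there are at most $2^{7s^2}$
possibilities for the set of right triples of $P$ that lie in $X$.

A box containing a right triple has $i<b<j$, and so $b\in P$. Let $X'$ be the
set of right triples covered by boxes of the family with $b\in P^-$. Let $X''$
be the set covered by those with $b\in P^+$. We count the possibilities for
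$X'$ and $X''$ separately.

{\bf Boxes with $b$ in the lower half.}
Fix $i\in P^-$, and consider only the boxes of the family with $a<i<b$ and
$b\in P^-$. Let $p=\min P^+$. For $k\in P^+\setminus\{p\}$, define $g(k)$ to be
the largest of $p$ and the numbers $c$ for which one of these boxes has
$c<k<e$. The inequality $b<j$ holds for all $j\in P^+$. So for $p\le j<k$,
$$(i,j,k)\in X'\quad\mbox{if and only if}\quad j<g(k).$$
The function $g$ satisfies $p\le g(k)<k$, and
\begin{equation}\label{nested}
g(k)<k'<k\quad\mbox{implies}\quad g(k')\ge g(k).
\end{equation}
Indeed, this is trivial if $g(k)=p$, and otherwise the box that gives $g(k)$
also has $c<k'<e$.

Regard $g$ as the parent function of a tree on $P^+$ with root $p$.
By (\ref{nested}), applying $g$ repeatedly to $k-1$ we reach $g(k)$, say after
$u_k\ge0$ steps. The numbers $u_k$ determine $g$ recursively. The depth of $k$
exceeds the depth of $k-1$ by $1-u_k$, so $\sum_k u_k\le s-1$.
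There are thus at most $\binom{2s-2}{s-1}\le4^s$ possibilities for $g$.
As $i$ has $s$ values, there are at most $2^{2s^2}$ possibilities for $X'$.

{\bf Boxes with $b$ in the upper half.}
Sort the right triples further, by the smallest dyadic interval
$Q\subseteq P^+$ containing $j$ and $k$. The triples belonging to $Q$ form the
product $P^-\times Q^-\times Q^+$. Put $r=|Q^-|$. Suppose that a box with
$b\in P^+$ contains a triple $(i,j,k)$ of this product. Then $j<c<k$, so
$c\in Q$.

\noindent{\em Case 1.}
If $c\in Q^-$, the box contains $(i',j,k')$ for all $i'\in P^-$ with $i'\ge i$
and all $k'\in Q^+$ with $k'\le k$. So for each $j\in Q^-$, the boxes of this
kind cover a staircase in $P^-\times Q^+$.

\noindent{\em Case 2.}
If $c\in Q^+$, the box contains $(i',j',k)$ for all $i'\in P^-$ with $i'\ge i$
and all $j'\in Q^-$ with $j'\ge j$. So for each $k\in Q^+$, the boxes of this
kind cover a staircase in $P^-\times Q^-$.

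The part of $X''$ belonging to $Q$ is therefore determined by $2r$ staircases
in $s\times r$ rectangles. Here $r=s/2^h$ for some $h\ge1$, and there are
$s/(2r)$ intervals $Q$ with this value of $r$. The usual estimate
$\binom{x}{r}\le(3x/r)^r$ gives
$$\log\binom{s+r}{r}\le r\log\bigl(3(2^h+1)\bigr)\le r(h+3).$$
So the logarithm of the number of possibilities for $X''$ is at most
$$\sum_{h\ge1}\frac{s}{2r}\cdot2r\cdot r(h+3)
=s^2\sum_{h\ge1}\frac{h+3}{2^h}=5s^2.$$
Together with the count for $X'$, this proves the claim.

{\bf Adding up.}
The reflection $x\mapsto N+1-x$ takes boxes to boxes and dyadic intervals to
dyadic intervals, and it exchanges left and right triples. So the claim holds
for left triples too. There are $N/(2s)$ dyadic intervals of length $2s$, and
therefore
$$\log U_2(N)\le\sum_{s=1,2,4,\ldots,N/2}\frac{N}{2s}\cdot14s^2\le7N^2.$$
\end{proof}

Note that the halves of $Q$ may be much shorter than those of $P$. A staircase
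in a long thin rectangle is cheap to describe, and this is why the sum over $h$
converges. Larger values of $m$ follow by slicing.

\begin{proposition}\label{slice}
For $m\ge2$, $\log U_m(n)\le56\,n^m/m!$.
\end{proposition}
\begin{proof}
For $m=2$ this is Theorem~\ref{triples}. Let $m\ge3$, and let $X$ be the union
of a family of $m$-boxes. For $y\in[n]$, the slice
$$\{(b_0,\ldots,b_{m-1}):(b_0,\ldots,b_{m-1},y)\in X\}$$
is the union of the $(m-1)$-boxes $B(a_0,\ldots,a_m)$, over the members
$B(a_0,\ldots,a_{m+1})$ of the family with $a_m<y<a_{m+1}$.
These are boxes in $[y-1]$. The slices determine $X$, so by induction
$$\log U_m(n)\le\sum_{y=1}^n\log U_{m-1}(y-1)
\le\frac{56}{(m-1)!}\sum_{y=1}^n(y-1)^{m-1}\le\frac{56\,n^m}{m!}.$$
\end{proof}

Corollary~\ref{lower} and Propositions~\ref{record} and~\ref{slice} now give
the main theorem.

\begin{theorem}\label{main}
Let $d\ge4$, $m=\lfloor d/2\rfloor$ and $n\ge d+2$. Then
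$$\frac{1}{(m+1)n}\binom{n-m-2}{m+1}\le\log T(n,d)\le\frac{56\,n^m}{m!}.$$
In particular, for fixed $d$ the cyclic polytope $C(n,d)$ has
$2^{\Theta(n^{\lfloor d/2\rfloor})}$ triangulations.
\end{theorem}

For large $n$, the two bounds on the logarithm differ by a factor of about
$56(m+1)^2$.

\section{Triangulating the cyclic 3-polytope}
The slicing argument cannot be started at $m=1$ without losing a logarithm.
We now see that in dimension three the logarithm is really there.

\begin{definition}{\em
A graph on a finite set of integers is {\em persistent} if
\begin{enumerate}
\item[(P1)] consecutive vertices are adjacent;
\item[(P2)] whenever $a<b<c<e$ and $ac$ and $be$ are edges, so is $ae$;
\item[(P3)] whenever $a<c$ are adjacent but not consecutive, they have a common
neighbor $b$ with $a<b<c$.
\end{enumerate}
}\end{definition}

\begin{theorem}[\cite{FR1}]\label{persistent}
The triangulations of $C(n+2,3)$ are in bijection with the persistent graphs on
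$[n]$.
\end{theorem}

Froese and Renken \cite{FR2} showed that the graphs satisfying (P2) are counted
by the median Genocchi numbers. The next lemma is a weak form of their result.
We give a direct proof, by a wiring diagram like those used in
\cite{Postnikov}.

\begin{lemma}\label{tokens}
At most $(2n)!$ graphs on $[n]$ satisfy {\rm (P1)} and {\rm (P2)}.
\end{lemma}
\begin{proof}
Place $2n$ distinct tokens in a row, in holders named
$V_1,H_1,V_2,H_2,\ldots,V_n,H_n$. Run through the pairs $(x,y)$ with $x<y$, in
a fixed order in which $y-x$ never decreases. At step $(x,y)$ the holder $H_x$
stands immediately to the left of $V_y$. Interchange these two holders, and say
that their tokens {\em meet}. If $xy$ is not an edge, the tokens move with the
holders, and so change places. If $xy$ is an edge, the tokens stay in place and
exchange holders.

The previous step of a token taking part in step $(x,y)$, if there is one, is
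$(x,y-1)$ or $(x+1,y)$. So all its earlier steps lie within $[x,y]$.

Suppose $xy$ is not an edge. Let $z$ be the largest neighbor of $x$ below $y$,
and $z'$ the smallest neighbor of $y$ above $x$. By (P1) both lie strictly
between $x$ and $y$, and by (P2), $z\le z'$. The token in $H_x$ has been there
since step $(x,z)$, so each of its earlier steps $(x',y')$ has $x'=x$ or
$y'\le z$. Likewise, each earlier step of the token in $V_y$ has $y'=y$ or
$x'\ge z'$. No earlier step satisfies both conditions.

Thus two tokens can change places only when they first meet. They do so exactly
when their final order is the reverse of their initial order. Given the final
order of all the tokens, we can therefore replay the steps and recover the
graph.
\end{proof}

For the lower bound we insert vertices one at a time, making two free choices
for each.

\begin{lemma}\label{insert}
Let $p<q$ be consecutive vertices of a persistent graph $G$. Let $u<p$ and
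$t>q$ be vertices adjacent to both $p$ and $q$. Add a vertex $x$ between $p$
and $q$, and join it to $p$, to $q$, to the neighbors $v\ge t$ of $p$, and to
the neighbors $v\le u$ of $q$. The resulting graph is persistent.
\end{lemma}
\begin{proof}
Condition (P1) is clear. For (P2), let $a<b<c<e$, with $ac$ and $be$ edges.
We may assume that one of these vertices is $x$, and by symmetry that it is $a$
or $b$.

\noindent{\em Case 1.}
If $x=a$, then $c>q$, so $c\ge t$ and $pc$ is an edge of $G$. By (P2) in $G$,
$pe$ is an edge. Since $e>t$, so is $xe$.

\noindent{\em Case 2.}
If $x=b$, then $e>q$, so $pe$ is an edge of $G$. If $a=p$ we are done.
Otherwise apply (P2) in $G$ to $a<p<c<e$.

For (P3), the edge $pq$ now has the common neighbor $x$, and the other old
edges keep the common neighbors they had. By symmetry it remains to consider an
edge $xv$ with $v\ge t$. If $qv$ is an edge, then $q$ serves. Otherwise $v>t$,
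and in $G$ the vertices $p$ and $v$ have a common neighbor $z$ with $q<z<v$.
If $z<t$, then (P2) applied to $q<z<t<v$ would make $qv$ an edge.
So $z\ge t$, and $z$ is adjacent to $x$.
\end{proof}

\begin{proposition}\label{many}
There are at least $2^{-22n}(n!)^2$ persistent graphs on $[n]$.
\end{proposition}
\begin{proof}
For $x\in[n]$, let $w(x)=\min\{x,n+1-x\}$, and let $2^{\nu(x)}$ be the largest
power of 2 dividing $x$. Call $x$ {\em free} if $w(x)\ge128\cdot8^{\nu(x)}$.
Put $\rho(x)=w(x)/(8\cdot4^{\nu(x)})$ if $x$ is free, and $\rho(x)=0$
otherwise.

Start with the complete graph on the vertices that are not free. Insert the
free vertices by Lemma~\ref{insert}, in a fixed order in which $\nu$ never
increases. We maintain the following property of the vertices present:
\begin{equation}\label{far}
\mbox{$y$ and $z$ are adjacent whenever $|y-z|>\max\{\rho(y),\rho(z)\}$.}
\end{equation}

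{\bf One insertion.}
Let $x$ be the next vertex, and write $j=\nu(x)$ and $\rho=\rho(x)$.
Then $16\cdot2^j\le\rho\le w(x)/8$. Every integer $y$ with $|y-x|\le\rho$ lies
in $[n]$ and satisfies $\frac78w(x)\le w(y)\le\frac98w(x)$.
If such a $y$ has $\nu(y)<j$, then it is free, and so not yet present.
If it has $\nu(y)>j$, then it is present, and
$\rho(y)\le\frac{9}{32}\rho<\rho/3$.

In particular, $p=x-2^j$ and $q=x+2^j$ are consecutive vertices of the current
graph. Let $t$ be any multiple of $2^{j+1}$ with $x+\rho/2\le t\le x+\rho$.
Then $t-q\ge\rho/2-\rho/16>\rho/3$, so by (\ref{far}), $t$ is adjacent to both
$p$ and $q$. Choose $u$ in the same way, with $x-\rho\le u\le x-\rho/2$, and
apply Lemma~\ref{insert}.

To check (\ref{far}), let $v$ be present with $v-x>\max\{\rho,\rho(v)\}$.
Then $v>t$ and $v-p>\max\{\rho(p),\rho(v)\}$. So $v$ is adjacent to $p$, and
hence to $x$. Vertices to the left of $x$ are handled symmetrically.

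{\bf Counting the choices.}
The number of choices for each of $t$ and $u$ is at least
$$\left\lfloor\frac{\rho}{2^{j+2}}\right\rfloor\ge\frac{\rho}{2^{j+3}}
\ge\frac{w(x)}{128\cdot8^{\nu(x)}}.$$
Later insertions do not alter the edges among the vertices already present.
So the final graph determines $t$, as the least neighbor of $x$ beyond $q$
among those vertices, and similarly it determines $u$.

The last fraction displayed is less than 1 when $x$ is not free. The number of
graphs obtained is therefore at least the product of the squares of these
fractions over all $x\in[n]$. Now
$\prod_xw(x)=\lfloor n/2\rfloor!\,\lceil n/2\rceil!\ge n!/2^n$ and
$\sum_x\nu(x)\le n$. So the product is at least
$\bigl(n!/(2\cdot128\cdot8)^n\bigr)^2=2^{-22n}(n!)^2$.
\end{proof}

\begin{theorem}\label{three}
For $n\ge4$,
$$2^{-23n}(n!)^2\le T(n,3)\le4^n(n!)^2.$$
\end{theorem}
\begin{proof}
By Theorem~\ref{persistent} and Lemma~\ref{tokens},
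$T(n,3)\le(2n)!\le4^n(n!)^2$.
By Theorem~\ref{persistent} and Proposition~\ref{many},
$$T(n,3)\ge2^{-22(n-2)}((n-2)!)^2\ge2^{44-22n}n^{-4}(n!)^2,$$
and $n^4\le2^{n+44}$.
\end{proof}

\section{Counting subdivisions and flips}
Fix $d\ge3$, and let $m=\lfloor d/2\rfloor$. Write $L(n)=n\log n$ if $d=3$, and
$L(n)=n^m$ if $d\ge4$. By Theorems~\ref{main} and~\ref{three},
$\log T(n,d)=\Theta(L(n))$.

\begin{corollary}
The number of polyhedral subdivisions of $C(n,d)$ without new vertices is
$2^{\Theta(L(n))}$.
\end{corollary}
\begin{proof}
It suffices to show that there are at most $T(n,d)^2$ subdivisions.
Lift each cell of a subdivision by giving the vertex $t$ the height $t^{d+1}$.
Triangulate the cell once by the lower boundary of the lifted polytope, and
once by the upper boundary. All proper faces of the cells are simplices, so
this produces two triangulations of $C(n,d)$.

Over the interior of a cell that is not a simplex, the lower and upper
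boundaries are disjoint. So the $(d-1)$-faces common to the two triangulations
are exactly the $(d-1)$-faces of the subdivision, and these determine it.
\end{proof}

\begin{corollary}
Every triangulation of $C(n,d)$ admits $O(L(n))$ flips.
\end{corollary}
\begin{proof}
The support of a flip has at least 2 and at most $m+2$ simplices. Any two of
them share a $(d-1)$-face, and their union is the circuit. So a $d$-simplex lies
in the support of at most $d+1$ flips. If there are $\varphi$ flips in all, we
can therefore choose at least $\varphi/((m+2)(d+1))$ of them with disjoint
supports. Any subset of these can be performed, and different subsets give
different triangulations. Hence $\varphi\le(m+2)(d+1)\log T(n,d)$.
\end{proof}

So for odd $d$, a triangulation with on the order of $n^{m+1}$ facets has only
a vanishing proportion of them in the support of any flip.

\section{Afterword}
For spheres, passing from dimension $2m$ to dimension $2m+1$ multiplies the
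logarithm of the number of triangulations by roughly $n$ \cite{Kalai,NSW}.
For cyclic polytopes it multiplies it only by a bounded factor, except for the
factor $\log n$ that appears between dimensions two and three. The cause is the
way the halves of a circuit alternate: it turns the missing faces into a union
of boxes, and the boxes into staircases.

Several questions remain. We do not know whether $n^{-m}\log T(n,d)$ has a
limit for $d\ge4$, or whether dimensions $2m$ and $2m+1$ would give different
limits. In dimension three one would like to know the exponential factor in
Theorem~\ref{three}. The ordinary polytopes also obey Gale's evenness condition,
but their vertices are not in general position, and it is not clear what should
replace the boxes there. Finally, Nevo, Santos and Wilson \cite{NSW} found
$2^{\Omega(n^{3/2})}$ geodesic triangulations of the 3-sphere with $n$
vertices, far more than the cyclic 3-polytope has. Which sets of $n$ points in
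an odd-dimensional space have the most triangulations, and how many do they
have?

\begin{thebibliography}{99}

\bibitem{Bayer-weakly}
Margaret M. Bayer,
\newblock Equidecomposable and weakly neighborly polytopes,
\newblock {\em Israel J. Math.}, {\bf 81} (1993), 301--320.

\bibitem{Bayer-ord}
Margaret M. Bayer,
\newblock Shelling and triangulating the (extra)ordinary polytope,
\newblock arXiv:math/0404430, 2004.

\bibitem{BZ}
Bruno Benedetti and G\"unter M. Ziegler,
\newblock On locally constructible spheres and balls,
\newblock {\em Acta Math.}, {\bf 206} (2011), 205--243.

\bibitem{BL}
Louis J. Billera and Carl W. Lee,
\newblock A proof of the sufficiency of McMullen's conditions for $f$-vectors
of simplicial convex polytopes,
\newblock {\em J. Combin. Theory Ser. A}, {\bf 31} (1981), 237--255.

\bibitem{DRS}
Jes\'us A. De Loera, J\"org Rambau, and Francisco Santos,
\newblock {\em Triangulations: Structures for Algorithms and Applications},
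\newblock Springer, 2010.

\bibitem{Dey}
Tamal K. Dey,
\newblock On counting triangulations in $d$ dimensions,
\newblock {\em Comput. Geom.}, {\bf 3} (1993), 315--325.

\bibitem{ER}
Paul H. Edelman and Victor Reiner,
\newblock The higher Stasheff--Tamari posets,
\newblock {\em Mathematika}, {\bf 43} (1996), 127--154.

\bibitem{FR1}
Vincent Froese and Malte Renken,
\newblock Persistent graphs and cyclic polytope triangulations,
\newblock {\em Combinatorica}, {\bf 41} (2021), 407--423.

\bibitem{FR2}
Vincent Froese and Malte Renken,
\newblock Terrain-like graphs and the median Genocchi numbers,
\newblock {\em European J. Combin.}, {\bf 115} (2024), 103780.

\bibitem{JK}
Michael Joswig and Lars Kastner,
\newblock New counts for the number of triangulations of cyclic polytopes,
\newblock In {\em Mathematical Software, ICMS 2018}, Springer, 2018.

\bibitem{Kalai}
Gil Kalai,
\newblock Many triangulated spheres,
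\newblock {\em Discrete Comput. Geom.}, {\bf 3} (1988), 1--14.

\bibitem{KV}
M. M. Kapranov and V. A. Voevodsky,
\newblock Combinatorial-geometric aspects of polycategory theory: pasting
schemes and higher Bruhat orders,
\newblock {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, {\bf 32}
(1991), 11--27.

\bibitem{NSW}
Eran Nevo, Francisco Santos, and Stedman Wilson,
\newblock Many triangulated odd-dimensional spheres,
\newblock {\em Math. Ann.}, {\bf 364} (2016), 737--762.

\bibitem{OT}
Steffen Oppermann and Hugh Thomas,
\newblock Higher-dimensional cluster combinatorics and representation theory,
\newblock {\em J. Eur. Math. Soc.}, {\bf 14} (2012), 1679--1737.

\bibitem{PPS}
Arnau Padrol, Eva Philippe, and Francisco Santos,
\newblock Many regular triangulations and many polytopes,
\newblock {\em Math. Ann.}, {\bf 389} (2024), 745--763.

\bibitem{Postnikov}
Alexander Postnikov,
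\newblock Total positivity, Grassmannians, and networks,
\newblock arXiv:math/0609764, 2006.

\bibitem{Rambau}
J\"org Rambau,
\newblock Triangulations of cyclic polytopes and higher Bruhat orders,
\newblock {\em Mathematika}, {\bf 44} (1997), 162--194.

\bibitem{RR}
J\"org Rambau and Victor Reiner,
\newblock A survey of the higher Stasheff--Tamari orders,
\newblock In {\em Associahedra, Tamari Lattices and Related Structures},
Birkh\"auser, 2012, 351--390.

\bibitem{Williams}
Nicholas J. Williams,
\newblock New interpretations of the higher Stasheff--Tamari orders,
\newblock {\em Adv. Math.}, {\bf 407} (2022), 108552.

\bibitem{Ziegler}
G\"unter M. Ziegler,
\newblock {\em Lectures on Polytopes},
\newblock Springer-Verlag, 1995.

\end{thebibliography}
\end{document}
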